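\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[sc]{mathpazo}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks,allcolors=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Oish}{\widetilde{O}}

\title{Vertex Fault-Tolerant Spanners without Disjoint Paths:\\ Sequential, Distributed and Parallel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of [Parter, STOC 2022] that an $f$-vertex fault-tolerant $(2k-1)$-spanner with $\Oish(f^{1-1/k}n^{1+1/k})$ edges can be computed in $\Oish(m)$ time, for every weighted graph with $n$ vertices and $m$ edges.

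The original proof, and its simplification by [Parter, Petruschka, Sapir and Tzalik, SODA 2025], build families of vertex-disjoint paths and analyze how these families intersect. Our algorithm stores no paths, and our analysis uses no disjointness. Each vertex announces only a few random cluster centers to its neighbors, and a faulty vertex can damage only the centers that it announced. Fault tolerance follows by counting these centers. With no further probabilistic analysis, the same algorithm runs in:
\begin{itemize}
\item $O(km\log n)$ sequential time;
\item $O(k\log n)$ rounds of the distributed congest model;
\item $O(km\log^2 n)$ work and $O(k\log n)$ depth on a PRAM. This includes weighted graphs, which Parter's parallel algorithm does not handle.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}
This paper revisits the fast construction of spanners that survive vertex failures. A \emph{spanner} \cite{PS89} is a subgraph in which every distance grows by at most a given factor, called the stretch. In the absence of failures, $O(n^{1+1/k})$ edges suffice for stretch $2k-1$ \cite{ADD93}, and the clustering algorithm of Baswana and Sen \cite{BS07} comes within a factor $k$ of this size in $O(km)$ expected time. We show that a small change to their algorithm makes it fault-tolerant, for a simple reason.

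\subsection{Vertex Fault Tolerant Spanners}
Fault-tolerant spanners were first studied for geometric inputs \cite{LNS98}, and then for general graphs by Chechik, Langberg, Peleg and Roditty \cite{CLPR10}.

\begin{definition}[VFT Spanners]
A spanning subgraph $H$ of a weighted graph $G=(V,E,W)$ is an \emph{$f$-vertex fault-tolerant ($f$-VFT) $(2k-1)$-spanner} if, for every $F\subseteq V$ with $|F|\le f$ and all $u,v\in V\setminus F$,
$$\dist_{H\setminus F}(u,v)\le (2k-1)\cdot\dist_{G\setminus F}(u,v)~.$$
\end{definition}

\paragraph{Optimal size.} Dinitz and Krauthgamer \cite{DK11} obtained the first size bound that is polynomial in $f$. Following Bodwin, Dinitz, Parter and Vassilevska Williams \cite{BDPW18}, Bodwin and Patel \cite{BP19} proved that $O(f^{1-1/k}n^{1+1/k})$ edges always suffice. This is tight under the girth conjecture of Erd\H{o}s \cite{BDPW18}.

\paragraph{Optimal time.} The greedy algorithm behind this bound was made polynomial in \cite{DR20,BDR21}. Parter \cite{Par22} then achieved $\Oish(m)$ time,\footnote{We write $\Oish(\cdot)$ to suppress factors that are polylogarithmic in $n$.} with a polylogarithmic loss in size, by a fault-tolerant version of the Baswana--Sen algorithm. Her clusters are overlapping vertex-independent trees. They are grown by greedily packing vertex-disjoint paths, which are then shortcut to account for weights. The stretch bound rests on a structural lemma \cite[Lemma 3.12]{Par22} that pairs up intersecting paths from two packings.

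\paragraph{Simpler proofs.} The simplest earlier proof that we know of is by Parter, Petruschka, Sapir and Tzalik \cite[Appendix A]{PPST25}. It replaces the trees by an edge-centric scan, in which each edge is kept, discarded or postponed. The core of the argument is retained. Each endpoint of a postponed edge holds $8kf$ vertex-disjoint paths, each vertex greedily builds a new disjoint family, and discarding an edge is justified by the way two families intersect. A separate speed-up step then removes a factor $f$ from the running time.

\subsection{Our Contribution}
We reprove the main theorem of \cite{Par22} (Theorem 1.2 there) without this core. The only external tool is the Chernoff bound.

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!25]
\begin{theorem}[Sequential]\label{thm:seq}
Let $G$ be a weighted graph with $n$ vertices and $m$ edges, and let $k\ge1$ and $1\le f\le n$ be integers. In time $O(\min\{k,\log n\}\cdot m\log n)=\Oish(m)$, a randomized algorithm outputs a subgraph $H$ that, w.h.p., is an $f$-VFT $(2k-1)$-spanner of $G$ with
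$$|E(H)|=O\big(\min\{k,\log n\}^2\cdot\log n\cdot f^{1-1/k}n^{1+1/k}\big)=\Oish(f^{1-1/k}n^{1+1/k})~.$$
\end{theorem}
\end{mdframed}

The distributed and parallel results of \cite{Par22} (Theorems 1.3 and 1.4 there) come from the same algorithm.

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!25]
\begin{theorem}[Distributed and Parallel]\label{thm:par}
On any weighted graph, the algorithm of Theorem \ref{thm:seq} can be implemented
\begin{enumerate}
\item in $\Oish(1)$ rounds of the congest model, and
\item with $\Oish(m)$ work and $\Oish(1)$ depth on a CRCW PRAM.
\end{enumerate}
\end{theorem}
\end{mdframed}

The parallel algorithm of \cite{Par22} is limited to unweighted graphs. It needs a modified packing step, a second stretch analysis, and the parallel greedy MIS theorem of \cite{BFS12}. Ours consists of sorting and prefix sums. Table \ref{tab:compare} compares the three proofs. We do not address the slower deterministic constructions of \cite[Theorem 1.5]{Par22}, as our stretch argument relies on randomness.

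\begin{table}[t]
\centering\small
\begin{tabular}{lllll}
\textbf{Size overhead} & \textbf{Time} & \textbf{Rounds} & \textbf{A vertex maintains} & \textbf{Citation}\\ \hline
$O(k^3\log n)$ & $\Oish(m)$ & $\Oish(1)$ & disjoint paths in cluster trees & \cite{Par22}\\
$O(k^2\log n)$ & $O(k^2m\log n)$ & $O(k^2\log n)$ & disjoint paths & \cite{PPST25}\\
$O(k^2\log n)$ & $O(km\log n)$ & $O(k\log n)$ & names of centers & \textbf{(this paper)}
\end{tabular}
\caption{Near-linear time constructions of $f$-VFT $(2k-1)$-spanners, for $k=O(\log n)$. The overhead is relative to $f^{1-1/k}n^{1+1/k}$ edges.}\label{tab:compare}
\end{table}

\subsection{Our Approach, in a Nutshell}
\paragraph{Baswana--Sen as a spreading of names.} In each phase, every active vertex announces the name of its cluster center. A vertex scans its edges from light to heavy, and keeps each edge that brings a name it has not yet heard in this phase. It stops upon hearing a center that was sampled for the next phase, and that is the center it announces next. A discarded edge $(u,v)$ has small stretch because both $u$ and $v$ can trace a short walk back to the same center.

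\paragraph{New idea: count the damaged centers.} The walk back to a center $s$ passes only through vertices that announced $s$. Suppose that each vertex announces at most $t$ names per phase. Then $f$ faulty vertices announce at most $fkt$ names in total, and the walks to \emph{all other} centers are intact, however much they overlap. Hence $(u,v)$ may be discarded whenever $u$ and $v$ know more than $fkt$ common centers.

We therefore let each vertex $u$ collect at least $2fkt$ sampled centers, and announce only $t=\Theta(\log n)$ random ones. If $v$ has already heard all $t$ of them, then w.h.p.\ it has heard more than half of the collection of $u$, which is all we need.

\paragraph{What is borrowed.} The phase structure is that of \cite{BS07}, and the scan that postpones unscanned edges follows \cite{PPST25}. From \cite{Par22} we take the sampling rate $(f/n)^{1/k}$, the use of many centers per vertex, and the test of a neighbor through $O(\log n)$ random samples. For stretch $3$, the warm-up of \cite[Section 2]{Par22} already applies this test to names of centers, and is very close to our algorithm. In \cite{Par22}, however, the samples serve only to save time, and fault tolerance comes from disjointness. Our observation is that, once the collections are a logarithmic factor larger, the sampling provides fault tolerance on its own, for every $k$. The broad principle of limiting the harm of a fault by letting each vertex take part in few random substructures goes back to \cite{DK11}.

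\paragraph{Preliminaries.} The graph $G=(V,E,W)$ is undirected and simple, has nonnegative weights, and has no isolated vertices. Ties between weights are broken by vertex identifiers, and \emph{lighter} refers to the resulting strict order on $E$. The algorithm accesses weights only by comparisons. Logarithms are in base $2$, and \emph{w.h.p.} means with probability at least $1-n^{-c}$ for an arbitrary fixed $c\ge1$. The set $X[p]$ contains each element of $X$ independently with probability $p$.

We assume that $k\le\lceil\log n\rceil$. For larger $k$ we run the algorithm with $k'=\lceil\log n\rceil$. This only improves the stretch, and $f^{1-1/k'}n^{1+1/k'}\le 2fn\le 2f^{1-1/k}n^{1+1/k}$.

We use two forms of the Chernoff bound \cite[Theorems 4.4 and 4.5]{MU05}. If $X$ is binomial with mean $\mu$, then
\begin{equation}\label{eq:chernoff}
\Pr[X\le\mu/2]\le \exp(-\mu/8)\qquad\text{and}\qquad \Pr[X\ge R]\le 2^{-R}\ \text{ for all } R\ge 6\mu~.
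\end{equation}

\paragraph{Roadmap.} Section \ref{sec:warm} sketches the idea for stretch $3$, and is not used later. Section \ref{sec:main} contains the complete proofs of Theorem \ref{thm:seq} and Theorem \ref{thm:par}(1). Section \ref{sec:pram} proves Theorem \ref{thm:par}(2), and Section \ref{sec:cert} derives connectivity certificates.

\section{Warm Up: Unweighted $f$-VFT $3$-Spanners}\label{sec:warm}
Let $t=\Theta(\log n)$, $K=4ft$ and $Z=V[\sqrt{f/n}]$. A vertex with fewer than $K$ neighbors in $Z$ keeps all its edges. Every other vertex $u$ keeps its edges to a set $C(u)$ of $K$ neighbors in $Z$, and announces $t$ random members of $C(u)$. Then each vertex $v$ keeps, for every center announced by a neighbor, its first edge to such a neighbor. W.h.p., every vertex keeps $\Oish(\sqrt{fn})$ edges.

If $(u,v)$ is not kept, then each announcement of $u$ was also made by an earlier neighbor of $v$. So w.h.p.\ these earlier neighbors announced more than $K/2$ members of $C(u)$. A set $F$ of $f$ faults, not including $u$ or $v$, contains or announces at most $f(t+1)\le K/2$ of these members. Let $s$ be one of the others, and let $(w,v)$ be the edge that $v$ kept for $s$. The walk $v,w,s,u$ lies in the spanner and avoids $F$.

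\section{$f$-VFT $(2k-1)$-Spanners}\label{sec:main}

\subsection{Description of the Algorithm}
Set
$$t=\lceil(2c+8)\log n\rceil,\qquad K=2fkt,\qquad p=(f/n)^{1/k}~.$$
The algorithm runs phases $i=1,\ldots,k$. Phase $i$ receives a set $Z_{i-1}$ of \emph{centers}, a set $E_{i-1}$ of remaining edges, and an \emph{announcement} $A_{i-1}(v)\subseteq Z_{i-1}$ for each vertex $v$. At the start, $Z_0=V$, $E_0=E$, $A_0(v)=\{v\}$, and the output graph $H$ has no edges.

\begin{mdframed}[nobreak=true]
\begin{center}\textbf{Phase $i$}\end{center}
\begin{enumerate}
\item \textbf{Sample.} Let $Z_i=Z_{i-1}[p]$ if $i<k$, and let $Z_k=\emptyset$.
\item \textbf{Scan.} Each vertex $v$ starts with $L_i(v)=\emptyset$ and scans its edges $(u,v)\in E_{i-1}$ from lightest to heaviest:
\begin{quote}
if $A_{i-1}(u)\not\subseteq L_i(v)$, then $v$ \emph{keeps} the edge, that is, it adds $(u,v)$ to $H$ and adds all of $A_{i-1}(u)$ to $L_i(v)$.
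\end{quote}
It stops early as soon as $C_i(v):=L_i(v)\cap Z_i$ has at least $K$ elements.
\item \textbf{Postpone.} Let $E_i$ consist of the edges of $E_{i-1}$ that neither endpoint scanned.
\item \textbf{Announce.} If $|C_i(v)|\ge K$, let $A_i(v)$ be the set obtained by $t$ independent uniform draws from $C_i(v)$. Otherwise let $A_i(v)=\emptyset$.
\end{enumerate}
\end{mdframed}

We say that $v$ \emph{learns} $s$ through the edge $e$ in phase $i$ if $s$ enters $L_i(v)$ when $v$ scans $e$. In that case $e\in H$. Since a vertex leaves an edge unscanned only by stopping early, we have:

\begin{observation}\label{obs:postpone}
If $i\ge1$ and $u$ is an endpoint of $e\in E_i$, then $|C_i(u)|\ge K$, and all edges that $u$ scanned in phase $i$ are lighter than $e$. In particular $E_k=\emptyset$, because $Z_k=\emptyset$.
\end{observation}

\subsection{Size Analysis}
\begin{lemma}[Size]\label{lem:size}
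Except with probability $kn2^{-t/2}$, each vertex keeps at most $D=\lceil 2K/p\rceil$ edges in each phase. In that case $|E(H)|\le knD=O(k^2\log n\cdot f^{1-1/k}n^{1+1/k})$.
\end{lemma}
\begin{proof}
Fix a vertex $v$ and a phase $i<k$, and condition on the earlier phases. List the edges that $v$ would keep if it never stopped early, and choose one center learned through each of them. This gives distinct centers $s_1,s_2,\ldots\in Z_{i-1}$ that do not depend on $Z_i$. If $v$ keeps more than $D$ edges, then fewer than $K$ of $s_1,\ldots,s_D$ lie in $Z_i$. The number that do is binomial with mean $Dp\ge 2K\ge 4t$, so by (\ref{eq:chernoff}) this has probability at most $2^{-t/2}$.

In phase $k$, the vertex $v$ keeps at most $|Z_{k-1}|$ edges. This number is binomial with mean $np^{k-1}=f/p\le D/6$, so it exceeds $D$ with probability at most $2^{-D}\le2^{-t/2}$. A union bound over $v$ and $i$ completes the proof.
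\end{proof}

\subsection{The Stretch Argument}
We first show that the endpoints of a discarded edge know many common centers. The statement does not mention faults, so no union bound over fault sets will be needed.

\begin{lemma}[Common Centers]\label{lem:common}
Except with probability $kn^22^{-t}$, the following holds. Whenever a vertex $v$ scans an edge $e=(u,v)$ in a phase $i\ge2$ and does not keep it, more than $K/2$ centers of $C_{i-1}(u)$ are already in $L_i(v)$.
\end{lemma}
\begin{proof}
Fix $i\ge 2$ and an ordered pair of neighbors $u,v$. Condition on all random choices of phases $1,\ldots,i-1$, except for the draws that form $A_{i-1}(u)$. This fixes $E_{i-1}$, $C_{i-1}(u)$ and the set
$$B=\bigcup\big\{A_{i-1}(w)~:~(w,v)\in E_{i-1}\text{ is lighter than }e\big\}~,$$
since $w\neq u$ throughout the union. Whatever $Z_i$ turns out to be, if the scan of $v$ reaches $e$, then $L_i(v)=B$ at that moment. So the statement can fail for $(i,u,v)$ only if $e\in E_{i-1}$, $|B\cap C_{i-1}(u)|\le K/2$, and all $t$ draws of $u$ fall in $B$. The first two conditions are decided by the conditioning. If they hold, then $|C_{i-1}(u)|\ge K$ by Observation \ref{obs:postpone}, so the third has probability at most $2^{-t}$. Now sum over the at most $kn^2$ triples $(i,u,v)$.
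\end{proof}

Fix any execution of the algorithm, and then any set $F$ of at most $f$ vertices. Call a center \emph{damaged} if it belongs to $A_j(x)$ for some $x\in F$ and $0\le j<k$. Each announcement has at most $t$ elements, and therefore
\begin{equation}\label{eq:damaged}
\text{at most } fkt=K/2 \text{ centers are damaged.}
\end{equation}

\begin{lemma}[Tracing Back]\label{lem:trace}
If $v\notin F$ learns an undamaged center $s$ through the edge $e$ in phase $i$, then $\dist_{H\setminus F}(v,s)\le i\cdot W(e)$.
\end{lemma}
\begin{proof}
Write $e=(u,v)$. As $s\in A_{i-1}(u)$ is undamaged, $u\notin F$, and so $e$ is an edge of $H\setminus F$. If $i=1$, then $s=u$ and we are done. Otherwise $u$ learned $s$ in phase $i-1$, through an edge that is lighter than $e$ by Observation \ref{obs:postpone}. By induction on $i$, $\dist_{H\setminus F}(u,s)\le(i-1)W(e)$, and we append $e$.
\end{proof}

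\begin{corollary}[Stretch]\label{cor:stretch}
If the conclusion of Lemma \ref{lem:common} holds, then $H$ is an $f$-VFT $(2k-1)$-spanner of $G$.
\end{corollary}
\begin{proof}
Let $|F|\le f$, and let $e=(u,v)$ be an edge of $G\setminus F$ that is not in $H$. Since $E_k=\emptyset$, one endpoint, say $v$, scanned $e$ in some phase $i$ and did not keep it. We have $i\ge2$, because in phase $1$ every scanned edge brings a new center. By Lemma \ref{lem:common} and (\ref{eq:damaged}), some undamaged $s\in C_{i-1}(u)$ was already in $L_i(v)$. Thus $v$ learned $s$ in phase $i$ through an edge lighter than $e$. Also $u$ learned $s$ in phase $i-1$, through an edge lighter than $e$ by Observation \ref{obs:postpone}. Two applications of Lemma \ref{lem:trace} give
$$\dist_{H\setminus F}(u,v)\le (i-1)W(e)+iW(e)\le(2k-1)W(e)~.$$
The same bound is trivial for edges of $H\setminus F$. Summing it along a shortest path of $G\setminus F$ proves the claim.
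\end{proof}

\subsection{Implementation Details and Running Time}
\paragraph{The sequential setting.}
\begin{proof}[Proof of Theorem \ref{thm:seq}]
The size and stretch are given by Lemma \ref{lem:size} and Corollary \ref{cor:stretch}. The total failure probability is at most $kn2^{-t/2}+kn^22^{-t}\le n^42^{-t/2}\le n^{-c}$.

For the running time, sort the adjacency lists once, in $O(m\log n)$ time. During a scan, store $L_i(v)$ as a list together with a Boolean array indexed by $V$, and store $C_i(v)$ in an array. One Boolean array serves all vertices, as it can be cleared through the list after each scan. Scanning an edge and drawing an announcement each take $O(t)$ time. The $k$ phases therefore take $O(kmt)=O(km\log n)$ time.
\end{proof}

\paragraph{The distributed setting.} In the congest model, the vertices proceed in synchronous rounds and may send $O(\log n)$ bits over each edge per round. Each vertex initially knows $n$, $k$, $f$ and its incident edges with their weights.

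\begin{proof}[Proof of Theorem \ref{thm:par}(1)]
Each vertex $s$ tosses its own coins for Step 1 of all phases in advance, and appends $\max\{i:s\in Z_i\}$ to its name. Membership in $Z_i$ can then be read from a name. In phase $i$, each $u$ sends $A_{i-1}(u)$ to its neighbors in $t$ rounds. Steps 2 and 4 are local. In one more round, the endpoints of each edge tell each other whether they scanned it and whether they kept it. The total is $O(kt)=O(k\log n)$ rounds.
\end{proof}

\section{Parallel Implementation (Proof of Theorem \ref{thm:par}(2))}\label{sec:pram}
On a PRAM, $N$ items can be sorted with $O(N\log N)$ work and $O(\log N)$ depth \cite{Col88}, and prefix sums can be computed within the same bounds. The scan parallelizes because the edge through which $v$ can learn $s$ does not depend on earlier decisions of the scan: it is the lightest edge $(u,v)\in E_{i-1}$ with $s\in A_{i-1}(u)$. After sampling $Z_i$, we proceed as follows.
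\begin{enumerate}
\item Form all triples $(v,s,e)$ with $e=(u,v)\in E_{i-1}$ and $s\in A_{i-1}(u)$. There are at most $2mt$. Sort them, and for each pair $(v,s)$ retain only the triple with the lightest edge.
\item Sort the retained triples by $v$ and then by $e$. By prefix sums, find for each $v$ its $K$-th triple with $s\in Z_i$, and let $e_v$ be the edge of that triple. This is the edge at which $v$ stops. If there is no such triple, let $e_v=\infty$.
\item The retained triples $(v,s,e)$ with $e\le e_v$ list exactly the centers of $L_i(v)$ and the edges that $v$ keeps. Compact those with $s\in Z_i$ into an array for $C_i(v)$, and form $A_i(v)$ as in Step 4. Put $e=(u,v)\in E_{i-1}$ into $E_i$ if $e>e_u$ and $e>e_v$.
\end{enumerate}
This reproduces phase $i$ exactly, so the analysis of Section \ref{sec:main} applies as is. Over all phases, the work is $O(kmt\log n)=O(km\log^2n)$ and the depth is $O(k\log n)$. \qed

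\section{Vertex Connectivity Certificates}\label{sec:cert}
A \emph{$\lambda$-vertex connectivity certificate} of $G$ is a spanning subgraph that is $\lambda$-vertex connected exactly when $G$ is \cite{NI92}. As in \cite{Par19,Par22}, certificates follow from fault-tolerant spanners.

\begin{corollary}
For $1\le\lambda\le n$, a $\lambda$-vertex connectivity certificate with $O(\lambda n\log^3n)$ edges can be computed w.h.p.\ in $\Oish(m)$ time, in $\Oish(1)$ congest rounds, or with $\Oish(m)$ work and $\Oish(1)$ depth.
\end{corollary}
\begin{proof}
Apply Theorems \ref{thm:seq} and \ref{thm:par} with unit weights, $f=\lambda$ and $k=\lceil\log n\rceil$. For every set $F$ of fewer than $\lambda$ vertices, the stretch bound shows that $H\setminus F$ is connected if and only if $G\setminus F$ is.
\end{proof}

\end{document}
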